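\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{Generalized Stirling numbers by crossing and merging intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A Dyck word $w$ in the letters $x$ and $D$, where $Dx=xD+1$, can be rewritten uniquely as $\sum_{k \geq 0} S_w(k)x^kD^k$. Engbers, Galvin and Hilyard proved that $S_w(k)$ is the number of partitions of a certain quasi-threshold graph $G_w$ into $k$ non-empty independent sets.

We give a short proof that involves no calculation. Read the $x$'s and $D$'s as the left and right ends of intervals. At a factor $Dx$ one interval stops just before another starts, and the terms $xD$ and $1$ correspond to putting these two intervals in different classes or in the same class. The argument works for every way of pairing the letters into intervals, so it also proves the second interpretation of Engbers, Galvin and Hilyard, in terms of indifference graphs.
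\end{abstract}

\section{Introduction}

Write ${n \brace k}$ for the Stirling number of the second kind, the number of partitions of an $n$-element set into $k$ non-empty classes. If $x$ stands for multiplication by $x$ and $D$ for differentiation, then the product rule says that
\begin{equation} \label{eq-weyl}
Dx=xD+1,
\end{equation}
and an identity going back to Scherk (see \cite{BlasiakFlajolet}) says that $(xD)^n=\sum_{k \geq 0}{n \brace k}x^kD^k$.

Any word $w$ with $m$ $x$'s and $n$ $D$'s can be treated in the same way. Using (\ref{eq-weyl}) to move the $D$'s to the right brings $w$ to its {\em normal order}
\begin{equation} \label{eq-normal}
w=x^{m-n}\sum_{k \geq 0}S_w(k)x^kD^k.
\end{equation}
The {\em generalized Stirling numbers} $S_w(k)$ are well defined, because the operators $x^kD^k$ are linearly independent (apply a combination of them to $x^j$, where $j$ is the least index with a non-zero coefficient). The book \cite{MansourSchork} surveys their history.

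Navon \cite{Navon} interpreted the $S_w(k)$ as rook numbers of a Ferrers board. An interpretation as a count of partitions was found by Codara, D'Antona and Hell \cite{CodaraDantonaHell} for $w=(x^sD^s)^n$, and independently by Engbers, Galvin and Hilyard \cite{EGH} for all words. The main theorem of \cite{EGH}, Theorem \ref{thm-main} below, attaches a graph $G_w$ to each Dyck word $w$ and identifies $S_w(k)$ with the number of partitions of $G_w$ into $k$ non-empty independent sets.

We know of three routes to this theorem. The original proof follows the recursive construction of $G_w$. It expands $x^rD^rx^sD^s$ by Leibniz' rule and matches the resulting double sum with a count of the ways to merge two partitions. The second route combines Navon's theorem with the correspondence between rook placements and partitions due to Goldman, Joichi and White \cite{GJW}; the necessary comparison of boards is made by Gonzales \cite[Section 3]{Gonzales}. The third applies $w$ to a monomial, as Varvak does in \cite[Section 4]{Varvak}, recognizes the resulting product as the chromatic polynomial of $G_w$, computed in \cite[Claim 3.3]{EGH}, and expands that polynomial in falling powers. The link between $w$ and this polynomial is also discussed by Eu, Fu, Liang and Wong \cite{EFLW}.

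Our proof needs no Leibniz rule, rook numbers or chromatic polynomial. We observe that, for interval graphs, the relation (\ref{eq-weyl}) expresses the fact that two non-adjacent vertices lie either in different classes or in the same class. The theorem then follows by an induction whose base case is the complete graph.

The ingredients are familiar. Splitting into ``different classes'' and ``same class'' is the classical addition--identification recurrence for graph colorings (see \cite{Read}). The closest earlier argument is Varvak's proof of Navon's theorem \cite[Section 3]{Varvak}, which uses the same rewriting of words and reads the two terms as operations on a corner square of a board. The vertices of $G_w$ are identified with matched pairs of letters in \cite{EFLW,Gonzales}. Our statement about intervals, Theorem \ref{thm-interval}, could also be deduced from \cite{Navon} and \cite{GJW}. What we believe to be new is its proof, in which the rewriting acts directly on the objects being partitioned.

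Section \ref{sec-statements} contains the definitions and statements. The proof is in Section \ref{sec-proof}, and Section \ref{sec-more} derives two further results of \cite{EGH}.

\section{Statement of results} \label{sec-statements}

\subsection{The graph $G_w$}

A {\em Dyck word} is a non-empty word with equally many $x$'s and $D$'s in which no initial segment has more $D$'s than $x$'s. It is {\em irreducible} if it is $xD$, or is $xw'D$ for a Dyck word $w'$. Every other Dyck word factors uniquely into two or more irreducible ones. Following \cite{EGH}, define a graph $G_w$ for each Dyck word $w$ by three rules.
\begin{enumerate}
\item $G_{xD}$ is a single vertex.
\item $G_{xw'D}$ is $G_{w'}$ together with a new vertex adjacent to all the others.
\item If $w_1, \ldots, w_\ell$ are irreducible, then $G_{w_1 \ldots w_\ell}$ is the disjoint union of $G_{w_1}, \ldots, G_{w_\ell}$.
\end{enumerate}

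\begin{defn}
For a graph $G$, let ${G \brace k}$ be the number of partitions of its vertex set into $k$ non-empty independent sets.
\end{defn}

\begin{thm}[{\cite[Theorem 2.3]{EGH}}] \label{thm-main}
For every Dyck word $w$ and every $k \geq 0$,
$$
S_w(k)={G_w \brace k}.
$$
\end{thm}

\subsection{Systems of intervals}

\begin{defn}
An {\em interval system} is a finite set $\F$ of closed real intervals of positive length, no two sharing an endpoint. Its {\em word} $w(\F)$ is obtained by reading the endpoints from left to right, writing $x$ for a left endpoint and $D$ for a right endpoint. Its {\em graph} $G(\F)$ has vertex set $\F$, two intervals being adjacent when they meet.
\end{defn}

Thus ${G(\F) \brace k}$ counts the partitions of $\F$ into $k$ non-empty classes, each consisting of pairwise disjoint intervals.

\begin{thm} \label{thm-interval}
For every interval system $\F$,
$$
w(\F)=\sum_{k \geq 0}{G(\F) \brace k}x^kD^k.
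$$
\end{thm}

For example, $n$ pairwise disjoint intervals have word $(xD)^n$ and can be partitioned without restriction, which gives Scherk's identity.

\section{Partitions of interval systems and of $G_w$} \label{sec-proof}

\begin{proof} (Theorem \ref{thm-interval})
We use induction on the number of pairs of letters in $w(\F)$ consisting of a $D$ and a later $x$. If there are none, then $w(\F)=x^nD^n$ with $n=|\F|$. Every two intervals meet, so the partition into $n$ singletons is the only one counted, as required.

Otherwise $w(\F)=uDxv$ for some words $u$ and $v$. The displayed letters are the right end of an interval $I=[a,b]$ and the left end of an interval $J=[c,d]$, where $b<c$ are consecutive endpoints. Form two new systems (see Figure \ref{fig-moves}):
\begin{itemize}
\item $\F'$, with word $uxDv$, by replacing $I$ and $J$ with $[a,c]$ and $[b,d]$;
\item $\F''$, with word $uv$, by replacing $I$ and $J$ with the single interval $[a,d]$.
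\end{itemize}
No other interval has an endpoint in $[b,c]$, so any other interval that meets $[b,c]$ contains it, and already meets both $I$ and $J$. Hence $G(\F')$ is $G(\F)$ with the edge $IJ$ added, and $G(\F'')$ is $G(\F)$ with $I$ and $J$ identified. A partition of $G(\F)$ into independent sets either separates $I$ from $J$ or keeps them together, and so
$$
{G(\F) \brace k}={G(\F') \brace k}+{G(\F'') \brace k}
$$
for every $k$. On the other hand, (\ref{eq-weyl}) gives
$$
w(\F)=uDxv=uxDv+uv=w(\F')+w(\F'').
$$
Both $uxDv$ and $uv$ have fewer pairs of a $D$ and a later $x$ than $uDxv$ has. So the theorem holds for $\F'$ and $\F''$, and adding the two identities gives it for $\F$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\begin{scope}
\draw[very thick] (0,0.4) -- (1.2,0.4);
\draw[very thick] (1.8,0) -- (3,0);
\node at (0.6,0.7) {$I$};
\node at (2.4,0.3) {$J$};
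\node at (1.5,-1.3) {$uDxv$};
\end{scope}
\node at (3.9,-1.3) {$=$};
\begin{scope}[xshift=4.8cm]
\draw[very thick] (0,0.4) -- (1.8,0.4);
\draw[very thick] (1.2,0) -- (3,0);
\node at (1.5,-1.3) {$uxDv$};
\end{scope}
\node at (8.7,-1.3) {$+$};
\begin{scope}[xshift=9.6cm]
\draw[very thick] (0,0.2) -- (3,0.2);
\node at (1.5,-1.3) {$uv$};
\end{scope}
\foreach \s in {0,4.8,9.6} {
\node[anchor=base] at (\s,-0.6) {$a$};
\node[anchor=base] at (\s+3,-0.6) {$d$};
}
\foreach \s in {0,4.8} {
\node[anchor=base] at (\s+1.2,-0.6) {$b$};
\node[anchor=base] at (\s+1.8,-0.6) {$c$};
}
\end{tikzpicture}
\caption{The intervals $I$ and $J$ of $\F$ are crossed in $\F'$ and merged in $\F''$.}
\label{fig-moves}
\end{center}
\end{figure}

\begin{proof} (Theorem \ref{thm-main})
Read $x$ and $D$ as opening and closing brackets, and let $\F$ consist of the intervals $[i,j]$ for which the brackets in positions $i$ and $j$ of $w$ match. Then $w(\F)=w$. The word $xD$ gives a single interval, the outer brackets of $xw'D$ give an interval containing all the others, and intervals from different factors of $w_1 \ldots w_\ell$ are disjoint. These are the three rules defining $G_w$, so $G(\F)=G_w$. Now apply Theorem \ref{thm-interval}.
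\end{proof}

To illustrate, take the running example $w=xxDxxDxDDD$ of \cite{EGH}. Its intervals are $[1,10]$, $[2,3]$, $[4,9]$, $[5,6]$ and $[7,8]$. With $I=[5,6]$ and $J=[7,8]$, the induction step reads
$$
w=x^2Dx^3D^4+x^2Dx^2D^3=\left(x^5D^5+3x^4D^4\right)+\left(x^4D^4+2x^3D^3\right).
$$
The first bracket records the four partitions that separate $I$ from $J$, and the second records the three that keep them together.

The reason for allowing all interval systems is that crossing can lead outside the family of graphs $G_w$. For $w=xxDDxxDD$, for instance, it turns two disjoint edges into a path on four vertices, which the three rules cannot produce.

\section{Arbitrary words, and the graph $H_w$} \label{sec-more}

As in \cite{EGH}, a general word is handled by padding it to a Dyck word.

\begin{cor}[{\cite[Corollary 2.5]{EGH}}]
Let $w$ be any word, and choose $r,s \geq 0$ so that $x^rwD^s$ is a Dyck word. For every $k \geq 0$,
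$$
S_w(k)={G_{x^rwD^s} \brace k+s}.
$$
\end{cor}

\begin{proof}
If $w$ has $m$ $x$'s and $n$ $D$'s then $r+m-n=s$, so (\ref{eq-normal}) gives $x^rwD^s=\sum_{k \geq 0}S_w(k)x^{k+s}D^{k+s}$. Apply Theorem \ref{thm-main} to $x^rwD^s$ and compare coefficients.
\end{proof}

For a Dyck word $w$ with $n$ $x$'s, a second graph $H_w$ on $\{1, \ldots, n\}$ is defined in \cite{EGH}. Draw $w$ as a lattice path from the origin, with $x$ a step up and $D$ a step right. Vertices $i<j$ are adjacent when the unit square with top-right corner $(i,j)$ lies below the path. This happens exactly when the $i^{th}$ step right is at height at least $j$, that is, when the $j^{th}$ $x$ precedes the $i^{th}$ $D$.

\begin{cor}[{\cite[Theorem 2.8]{EGH}}]
For every Dyck word $w$ and every $k \geq 0$,
$$
S_w(k)={H_w \brace k}.
$$
\end{cor}

\begin{proof}
Let $I_i$ be the interval from the position of the $i^{th}$ $x$ to the position of the $i^{th}$ $D$, which comes later because $w$ is a Dyck word. The system $\{I_1, \ldots, I_n\}$ has word $w$. For $i<j$, the intervals $I_i$ and $I_j$ meet exactly when the $j^{th}$ $x$ precedes the $i^{th}$ $D$. So the graph of the system is $H_w$, and Theorem \ref{thm-interval} applies.
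\end{proof}

\begin{thebibliography}{99}

\bibitem{BlasiakFlajolet}
P. Blasiak and P. Flajolet, Combinatorial models of creation--annihilation, {\em S\'em. Lothar. Combin.} {\bf 65} (2011), Article B65c.

\bibitem{CodaraDantonaHell}
P. Codara, O. M. D'Antona and P. Hell, A simple combinatorial interpretation of certain generalized Bell and Stirling numbers, {\em Discrete Math.} {\bf 318} (2014), 53--57.

\bibitem{EGH}
J. Engbers, D. Galvin and J. Hilyard, Combinatorially interpreting generalized Stirling numbers, {\em European J. Combin.} {\bf 43} (2015), 32--54. Result numbers refer to arXiv:1308.2666.

\bibitem{EFLW}
S.-P. Eu, T.-S. Fu, Y.-C. Liang and T.-L. Wong, On $xD$-generalizations of Stirling numbers and Lah numbers via graphs and rooks, {\em Electron. J. Combin.} {\bf 24}(2) (2017), \#P2.9.

\bibitem{GJW}
J. R. Goldman, J. T. Joichi and D. E. White, Rook theory III. Rook polynomials and the chromatic structure of graphs, {\em J. Combin. Theory Ser. B} {\bf 25} (1978), 135--142.

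\bibitem{Gonzales}
K. J. Gonzales, Cyclic and linear graph partitions and normal ordering, arXiv:2106.08069 (2021).

\bibitem{MansourSchork}
T. Mansour and M. Schork, {\em Commutation Relations, Normal Ordering, and Stirling Numbers}, CRC Press, Boca Raton, 2015.

\bibitem{Navon}
A. M. Navon, Combinatorics and fermion algebra, {\em Nuovo Cimento B} {\bf 16} (1973), 324--330.

\bibitem{Read}
R. C. Read, An introduction to chromatic polynomials, {\em J. Combin. Theory} {\bf 4} (1968), 52--71.

\bibitem{Varvak}
A. Varvak, Rook numbers and the normal ordering problem, {\em J. Combin. Theory Ser. A} {\bf 112} (2005), 292--307.

\end{thebibliography}

\end{document}
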